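\documentclass{article}
\usepackage{amsmath,times,amssymb}
\usepackage{natbib}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\vc}{\mathrm{vc}}

\begin{document}

\title{Computational limits of Bayesian model choice for partially observed epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Susceptible-Infective-Removed epidemic models on networks have a final outcome likelihood that can be approximated in polynomial time. A constant infectious period is the only such case. For every other distribution, including the exponential, approximation is NP-hard even within a factor exponential in the population size. For any two standard infectious period models of different shape, and any priors of full support, it is NP-hard to tell whether the Bayes factor is exponentially large or exponentially small. Bayes factors between gamma models are also hard to approximate from removal times. Finally, under a standard cryptographic assumption, there are two Markov epidemic models such that, on data generated by one of them, the Bayes factor identifies the true model while no polynomial-time procedure does better than guessing.
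\end{abstract}
{\em Keywords: Bayes factors; Computational complexity; Epidemic models; Final outcome data; Model choice}

\section{Introduction}
This paper asks whether Bayes factors for partially observed epidemics can be computed efficiently, and shows that in general they cannot. The obstruction lies in the models rather than in any particular algorithm, and is already present in the Markov Susceptible-Infective-Removed (SIR) epidemic.

Suppose that an outbreak occurs in a population of known contact structure. We observe either who was infected (the final outcome) or when each case was removed, and wish to compare two models. The likelihood involves all the unobserved routes of transmission and is routinely called intractable. Many methods aim to circumvent it. They include imputation of the transmission graph \citep{DO05}, reversible jump algorithms \citep{KO14}, importance sampling \citep{T18}, power posteriors \citep{AKO19} and neural networks trained on simulations \citep{K26}. Our starting point is the method of \cite{OK14}, who combine the competing models in a mixture and recover the Bayes factor from the posterior mean of a mixing probability. None of these methods comes with a guarantee that its cost grows only polynomially with the population size, and it is natural to ask whether any method could.

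We give three answers. Theorem 1 classifies all infectious period distributions: the final outcome likelihood can be approximated on all networks if the infectious period is constant, and otherwise cannot. Theorems 2 and 3 show that the difficulty is not removed by integrating over parameters or by taking a ratio, so that Bayes factors are themselves hard to approximate. These results concern the worst possible data, and one might hope that data generated by a model are easier. Theorem 4 shows that they need not be, and applies to every criterion of model choice.

Two strands of earlier work are relevant. First, exact computation of infection probabilities and expected outbreak sizes on networks is known to be hard \citep{LZ09,SD12}, as are several forecasting problems which refer to a given time \citep{R22}. Such results do not settle our question, since Monte Carlo methods only aim to approximate, and the final outcome does not involve time.

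Second, the known results on approximation are positive. With a constant infectious period, which gives the Reed--Frost model, contacts are independent and the final outcome likelihood is a network reliability. \cite{GJ19} approximate this in polynomial time for undirected networks. Following work of \cite{FFG26} on two terminals, \citet[Corollary C.12]{CL26} do so for all directed networks with arbitrary contact probabilities. A random infectious period makes the contacts of one individual positively correlated \citep{Ku82,KR07}. To our knowledge the effect of this on approximation was unknown. We show that any amount of it is fatal.

Section 2 states the results and Section 3 describes the main construction. Section 4 gives examples and Section 5 discusses limitations. All proofs are in the Appendix.

\section{General Theory}
\subsection{Preliminaries}
The population has $N$ individuals, of whom a known set $S$ become infective at time zero. The infectious periods $T_u$ are independent, with distribution $F$ on $(0,\infty)$. While infective, $u$ contacts $v$ at the points of a Poisson process of rate $\beta_{uv}$, infecting $v$ if it is susceptible. Except in Section 2.4 we take $\beta_{uv}=\beta$ for neighbours in a simple undirected graph $G$, and $\beta_{uv}=0$ otherwise.

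Call the arc $u\to v$ {\em open} if $u$, once infected, would contact $v$. Given the infectious periods, arcs are open independently with probabilities $1-\exp(-\beta_{uv}T_u)$. The final outcome is the set reachable from $S$ along open arcs, and the likelihood $L(\beta)$ is the probability that it equals the observed set $x$. We say that $F$ {\em reaches zero} if $F(t)>0$ for every $t>0$. All gamma, Weibull and lognormal distributions do so.

A {\em fully polynomial approximation scheme} is a randomised algorithm which attains relative error $\delta$, with probability at least $3/4$, in time polynomial in the input size and $1/\delta$. An NP-hard task admits no polynomial-time randomised algorithm unless NP${}={}$RP. In Theorems 1--3 the models are fixed, and the input consists of $G$, $S$ and the data. The constant $c>0$ and the degree bound depend only on the models.

\subsection{Likelihoods}
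{\bf Theorem 1}
(a) If the infectious period is a constant $T$, with $e^{-\beta T}$ rational, then $L(\beta)$ has a fully polynomial approximation scheme.

(b) If $F$ is not a point mass then there is $\beta_0\in(0,\infty]$ such that, for each fixed $\beta\in(0,\beta_0)$, it is NP-hard to approximate $L(\beta)$ within a factor $e^{cN}$ on graphs of bounded degree. If $F$ reaches zero then we may take $\beta_0=\infty$.\\

Part (a) is a restatement of \cite{GJ19}, and part (b) is new. The form of the factor is best possible: on graphs of bounded degree, a non-zero likelihood lies between $e^{-c'N}$ and 1 for some constant $c'$.

\subsection{Bayes Factors}
For $k=1,2$ let model $M_k$ have infectious period distribution $F_k$, likelihood $L_k(\beta)$ and a proper prior $\pi_k$ for $\beta$. Set
\[
m_k(x)=\int L_k(\beta)\,\pi_k(d\beta),\qquad B_{12}=m_1(x)/m_2(x).
\]
The final outcome depends only on the distribution of $\beta T$, so an unknown scale parameter for $T$ can be absorbed into $\beta$.\\

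{\bf Theorem 2}
Suppose that $F_1$ and $F_2$ reach zero, that neither is a rescaling of the other, and that both priors have full support on $(0,\infty)$. For final outcome data on graphs of bounded degree, it is NP-hard to distinguish $B_{12}\geq e^{cN}$ from $B_{12}\leq e^{-cN}$.\\

{\bf Theorem 3}
Let $M_k$ have gamma infectious periods with known shape $g_k$ and unknown rate $\gamma$, where $1\leq g_1<g_2$, and a proper prior of full support for $(\beta,\gamma)$. If the data are the identities and removal times of all cases, then it is NP-hard to approximate $B_{12}$ within a factor $e^{cN}$ on graphs of bounded degree.

\subsection{Data generated by one of the competing models}
For typical data we need an average-case assumption. We use {\em learning parity with noise} \citep{BFKL93}.\\

{\bf Assumption LPN}
Let $A$ be a uniform $\lambda^2\times\lambda$ binary matrix, $s$ a uniform binary vector and $e$ a vector of independent $Bern(1/4)$ variables, all independent. Every family of Boolean circuits of size $\exp\{(\log\lambda)^{O(1)}\}$ guesses $s_1$ from $(A,\,As+e \bmod 2)$ with probability at most $1/2+o(1)$.\\

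This follows from the usual assumption that such circuits have vanishing probability of recovering $s$ from polynomially many noisy equations. Indeed, a constant advantage can be amplified by shifting $s$ at random, permuting coordinates and taking majorities. The best known algorithm takes time $2^{O(\lambda/\log\lambda)}$, even with unlimited equations \citep{BKW03}.\\

{\bf Theorem 4}
There is a sequence of random rate matrices $(\beta_{uv})$ and initial sets, with $N\to\infty$, having the following property. Let $M_1$ be the SIR model with these rates and $Exp(1)$ infectious periods. Let $M_2$ be the same, except that the members of one specified group are also infected from outside, independently with a specified probability. Choose the true model by a fair coin and generate one final outcome from it. Then

(a) the Bayes factor in favour of the true model tends to infinity in probability;

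(b) under Assumption LPN, every polynomial-time randomised procedure which is given both models and the final outcome selects the true model with probability at most $1/2+o(1)$.\\

With constant infectious periods this cannot happen, since both likelihoods could then be approximated by the method of \cite{CL26}.

\section{Computation}
\subsection{Preliminaries}
We now show how a final outcome can encode a hard computation. Let $\Gamma$ be a 3-regular graph with $n$ vertices. Write $\mc(\Gamma)$ for the largest number of edges joining the two classes of a bipartition of its vertices, and $\vc(\Gamma)$ for the size of the smallest vertex set meeting every edge. We use the following known result \citep{BK99,AK00}. There is $\epsilon>0$ such that, given $\Gamma$ and a threshold $\tau\in[0,3n/2]$, it is NP-hard to distinguish
\begin{equation}\label{gap}
\mc(\Gamma)\leq\tau\quad\mbox{from}\quad\mc(\Gamma)\geq\tau+\epsilon n,
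\end{equation}
and likewise with $\vc$ in place of $\mc$.

A {\em block} consists of a clique of $K$ individuals together with some {\em ports}, which are individuals adjacent to the whole clique. A {\em link} is an edge between ports of different blocks. A port of {\em type} $j$ also has $j$ neighbours of degree one, which belong to no block. The data will state that the infected individuals are exactly the members of the blocks. For large $K$ a block behaves like a single vertex, and we refer to this idealisation as the {\em contracted} network.

Put $Y=e^{-\beta T}$. The escape of the $j$ neighbours of a port contributes a factor $E[Y^j]$ to the likelihood, and changes the distribution of that port's $Y$ to
\[
E_j[\phi(Y)]=E[Y^j\phi(Y)]/E[Y^j].
\]
We use {\em hub}, {\em strong} and {\em weak} ports, of types $j_h$, $j_s$ and $j_w$. Set $q=E_{j_s}[1-Y]$ and $r=E_{j_w}[1-Y]$, and suppose that $r<q$.

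\subsection{One-way transmission}
A {\em valve} from block $U_0$ to block $U_\ell$ consists of new interior blocks $U_1,\ldots,U_{\ell-1}$ and $\ell$ links. The $i$th link joins a new strong port of $U_{i-1}$ to a new weak port of $U_i$. Its forward and backward arcs are therefore open with probabilities $q$ and $r$, and all $2\ell$ arcs are independent. The valve is {\em forward-open} if all its forward arcs are open, and {\em backward-open} if all its backward arcs are open. Let $I$ be the event that, within the contracted valve, every interior block is reachable from one of the two ends.\\

{\bf Lemma 1}
Let $a_\ell$ and $b_\ell$ be the probabilities, given $I$, that the valve is forward-open and backward-open. As $\ell\to\infty$ we have $b_\ell\to0$ and $a_\ell\to a=(q-r)/(1-r)$.\\

Thus the data can make an undirected graph behave like a directed one. This is impossible for a constant infectious period, when $q=r$.

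\subsection{Encoding a graph}
Fix positive integers $d$ and $J$. For each vertex $v$ of $\Gamma$ take a block $S_v$, all of whose members are initially infective, a block $H_v$, and blocks $X_{v\sigma i}$ for $\sigma\in\{0,1\}$ and $1\leq i\leq3d$. For each {\em side} $\sigma$ join
\[
S_v\to X_{v\sigma1}\to\cdots\to X_{v\sigma,3d}
\]
by single valves, and add $J$ parallel valves from $X_{v\sigma,3d}$ to $H_v$. Give $H_v$ hub ports $h_{v\sigma i}$, and link $h_{v\sigma i}$ to a new weak port of $X_{v\sigma i}$.

For each edge $uv$ of $\Gamma$ and each $\sigma$, pair $d$ of the ports $h_{u\sigma i}$ with $d$ of the ports $h_{v\sigma i}$, using every hub port exactly once. For each pair add a new block $Z$ with two weak ports, one linked to each member of the pair. Every hub port now has two links and every other port has one. The resulting graph has bounded degree, and $N$ is a constant multiple of $n$.

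The idea is that infection must reach $H_v$ along one of the two sides. The hub ports then help to infect the other side, which is evidence that those ports had long infectious periods. Each block $Z$ needs only one of its two hub ports, so adjacent vertices of $\Gamma$ prefer to use different sides.

To quantify this, let $w(y)=1-(1-a)y$, write $E_h$ for $E_{j_h}$, and set
\[
\nu_0=E_h[Y],\qquad \nu_1=\frac{E_h[Yw(Y)]}{E_h[w(Y)]},\qquad
C=\frac{E_h[w(Y)(1-Y)]}{aE_h[1-Y]}\leq\frac1a,
\]
\[
\rho=\frac{(1-\nu_0\nu_1)^2}{(1-\nu_0^2)(1-\nu_1^2)}=\cosh^2(\tanh^{-1}\nu_0-\tanh^{-1}\nu_1).
\]
Direct calculation gives
\begin{equation}\label{rho}
\nu_0-\nu_1=\frac{(1-a)\mbox{Var}_h(Y)}{E_h[w(Y)]}>0,\qquad
\rho=1+\frac{(\nu_0-\nu_1)^2}{(1-\nu_0^2)(1-\nu_1^2)}>1.
\end{equation}

{\bf Lemma 2}
Suppose that $12drC^{3d}<1$ and $(1-a)^J<1/2$. For all sufficiently large $\ell$, and then all sufficiently large $K$, there is a constant $\kappa$ such that for every $\Gamma$,
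\[
|\log L(\beta)-\kappa n-d(\log\rho)\,\mc(\Gamma)|\leq2n.
\]

\subsection{Connections with other approaches}
Lemma 2 compares the likelihood with an antiferromagnetic Ising model, and the step from such a model to maximum cuts is that of \cite{JS93}. The difficulty here is to obtain a two-valued variable at all. On an acyclic network the likelihood given the infectious periods is a product of terms $e^{-z}$ and $1-e^{-z}$, with $z$ linear in the $T_u$. For exponential periods it is then the integral of a log-concave function. Our two-valued variable is the unobserved route of infection, and needs cycles.

Theorem 4 uses a different construction, since it cannot rely on improbable data. It borrows the sparse encoding of a linear map from \cite{AIK09}. It also uses the principle, from the study of side channels in cryptography, that a noisy observation of a bit can be simulated by revealing the bit with some probability \citep{DDF14}.

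\section{Examples}
{\bf Example 1: Gamma infectious periods}
Theorem 1(b) applies to the Markov SIR model at every value of the infection and removal rates. It also applies to gamma distributions of arbitrarily large shape, although these approach the tractable constant case. Only the degree bound and $c$ change.\\

{\bf Example 2: The mixture method}
Example 4 of \cite{OK14} compares exponential infectious periods with gamma periods of known shape. Place these models on a network, with shape different from one and final outcome data. Under a uniform prior, the mixing probability has posterior mean
\[
E[\alpha_1|x]=\frac{2B_{12}+1}{3(B_{12}+1)}\in[1/3,2/3].
\]
By Theorem 2 it is NP-hard to decide whether this lies within $e^{-cN}$ of $1/3$ or within $e^{-cN}$ of $2/3$. Unless NP${}={}$RP, no choice of missing data, missing data priors or proposals estimates it in polynomial time on all inputs.\\

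{\bf Example 3: Other criteria}
Theorem 4 concerns the question of whether a group had an outside source of infection. Part (b) covers any polynomial-time implementation of information criteria, predictive checks or approximate Bayesian computation, and any classifier trained in polynomial time on simulations. All of them fail, although by part (a) the data settle the question.

\section{Discussion}
For epidemics on networks, the usual description of the likelihood as intractable is correct in a strong sense, and the Reed--Frost model is the only exception. A general method for Bayes factors can therefore have a polynomial-time guarantee only under assumptions on the contact structure or the data. By Theorem 4, assuming that one of the models is true is not enough.

The results have limits. Our networks are artificial and our degree bounds are large. We prove nothing about homogeneous mixing, which is the setting of the examples in \cite{OK14}, or about households. Theorem 4 uses unequal, asymmetric rates and an assumption stronger than NP${}\neq{}$RP. Finally, Theorem 1 leaves open the case of a large fixed $\beta$ with a random infectious period bounded away from zero.

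\appendix
\section*{Appendix}
Throughout, $n$ may be assumed large. The reductions use only rational approximations to finitely many fixed constants, so $F$ and the priors need not be computable.\\

{\bf Proof of Lemma 1}
If the first closed forward arc is on link $i$, then $I$ occurs exactly when the backward arcs on links $i+1,\ldots,\ell$ are open. Hence
\[
P(I)=q^\ell+\sum_{i=1}^\ell q^{i-1}(1-q)r^{\ell-i},\qquad
\frac{P(I)}{q^\ell}\to1+\frac{1-q}{q-r}=\frac1a.
\]
Being forward-open or backward-open implies $I$, so $a_\ell=q^\ell/P(I)$ and $b_\ell=r^\ell/P(I)$. The result follows.\\

{\bf Proof of Lemma 2}
{\em Contracting the blocks.} The likelihood is the product of the factors $E[Y^j]$ over all ports and the probability $R_0$, under the changed port distributions, that all block members are infected. Let $R_1$ be the probability that all blocks are reached in the contracted network. Clearly $R_0\leq R_1$.

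Call a block {\em good} if each of its ports reaches all its members along open arcs inside the block. The probability of this tends to one as $K\to\infty$. To see why, choose $y_0<1$ with $P(Y\leq y_0)=2p>0$, and call a clique member active if its $Y$ is at most $y_0$. With probability tending to one there are at least $pK$ active members. In that case a port has no open arc to an active member with probability at most $E_j[Y^{pK}]\to0$. Also, a given active member has no open two-step route to a given other member with probability at most $\{1-(1-y_0)^2\}^{pK-2}$, and there are $O(K^2)$ such pairs.

If all blocks are good and all are reached in the contracted network, then all block members are infected. Represent $u\to v$ as open when $\zeta_{uv}<\beta T_u$, for independent $Exp(1)$ variables $\zeta_{uv}$. The events above are increasing in the $T_u$ and $-\zeta_{uv}$, so they are positively correlated by the inequality of \cite{H60}. The number of blocks is a multiple of $n$ which does not depend on $K$. For large $K$ we therefore have
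\begin{equation}\label{contract}
2^{-n}R_1\leq R_0\leq R_1.
\end{equation}

{\em Removing the valves.} Replace each valve by a forward arc if it is forward-open and a backward arc if it is backward-open. All blocks are reached if and only if $I$ holds for every valve and all remaining blocks are reached in this reduced network. Let $R_2$ be the conditional probability of the latter event given the former. The numbers of valves and of ports of each kind are proportional to $n$. Thus by (\ref{contract}) there is a constant $\kappa_0$ with
\begin{equation}\label{reduce}
2^{-n}e^{\kappa_0n}R_2\leq L(\beta)\leq e^{\kappa_0n}R_2.
\end{equation}

Until the last paragraph of this proof, $a$ stands for $a_\ell$, including in the definitions of $w$, $\nu_1$, $C$ and $\rho$. Let $Y_{v\sigma i}$ be the value of $Y$ at $h_{v\sigma i}$, and put
\[
W_{v\sigma}=\prod_{i=1}^{3d}w(Y_{v\sigma i}),\qquad
Q=\prod_{\mbox{\scriptsize pairs }\{h,h'\}}(1-Y_hY_{h'}).
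\]
Call a block $X_{v\sigma i}$ {\em supplied} if its incoming valve is forward-open or the arc from its hub port is open. Call a block $Z$ supplied if an arc from one of its hub ports is open. Given the hub values, $W_{v\sigma}$ is the probability that all of side $\sigma$ at $v$ is supplied, and $Q$ is the probability that all blocks $Z$ are supplied. For a choice of sides $\boldsymbol\sigma=(\sigma_v)$ define
\[
\Psi(\boldsymbol\sigma)=E\Big[Q\prod_v a^{3d}W_{v,1-\sigma_v}\Big].
\]
This expectation factorises over the pairs. Remove a factor $E_h[w(Y)]$ for each of the $3dn$ ports which carry $w$. An edge $uv$ of $\Gamma$ then contributes $\{(1-\nu_0^2)(1-\nu_1^2)\}^d$ if $\sigma_u=\sigma_v$, and $(1-\nu_0\nu_1)^{2d}$ otherwise. Hence, for a constant $\kappa_1$,
\begin{equation}\label{psi}
\max_{\boldsymbol\sigma}\Psi(\boldsymbol\sigma)=e^{\kappa_1n}\rho^{d\,\mc(\Gamma)}.
\end{equation}

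{\em Lower bound.} Suppose that for each $v$ the $3d$ single valves on side $\sigma_v$ are forward-open, at least one of the $J$ final valves on that side is forward-open, and the other side is supplied. Suppose also that every $Z$ is supplied. Then all blocks are reached. For large $\ell$ we have $1-(1-a)^J>1/2$, so $R_2\geq2^{-n}\Psi(\boldsymbol\sigma)$ for every $\boldsymbol\sigma$.

{\em Upper bound.} Suppose that all blocks are reached. Then every $Z$ is supplied, and for each $v$ one of the following holds:
\begin{itemize}
\item[(i)] one of the $6d+2J$ valves at $v$ is backward-open;
\item[(ii)] both sides are supplied, and one of the $12d$ arcs from weak ports into the hub ports of $H_v$ is open;
\item[(iii)] the $3d$ single valves of one side are forward-open, and the other side is supplied.
\end{itemize}
Indeed, if (i) fails then an $X$ block can be reached only if it is supplied. If (ii) also fails then a shortest open path to $H_v$ enters through a final valve. That path cannot have visited $H_v$ earlier, so it runs along a whole side from $S_v$.

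Given the hub values, these events for different $v$ are independent of each other and of the supply of the blocks $Z$, because each weak port has only one link. Since $w\geq a$, we have $W_{v0}W_{v1}\geq a^{6d}$. Therefore
\[
R_2\leq E\Big[Q\prod_v\big(a^{3d}W_{v0}+a^{3d}W_{v1}+\eta W_{v0}W_{v1}\big)\Big],
\]
where $\eta=12dr+(6d+2J)b_\ell a^{-6d}$. By Lemma 1, $\eta C^{3d}\leq1$ for large $\ell$. Now for $0\leq y\leq1$,
\[
E_h[w(Y)(1-Yy)]\leq Ca\,E_h[1-Yy].
\]
Both sides are affine in $y$, and they are equal at $y=1$. The inequality holds at $y=0$ because $w(Y)$ and $1-Y$ are positively correlated.

Expand the product into $3^n$ terms. Applying the last inequality at each port $h_{v0i}$ shows that replacing $\eta W_{v0}W_{v1}$ by $a^{3d}W_{v1}$ does not decrease the expectation of a term. Thus $R_2\leq3^n\max\Psi$.

Finally, by Lemma 1 and $\mc(\Gamma)\leq3n/2$, replacing $a_\ell$ by its limit changes $d(\log\rho)\,\mc(\Gamma)$ by at most $n/2$ for large $\ell$. Since $\log4+1/2<2$, the result follows from (\ref{reduce}), (\ref{psi}) and the two bounds.\\

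{\bf Proof of Theorem 1}
(a) We may assume that $S\subseteq x$. The likelihood is $e^{-\beta Tb}$, where $b$ is the number of edges leaving $x$, times the probability that all of $x$ is reachable from $S$ within $x$. Merge $S$ into one root. The second factor is then the probability that the root reaches every vertex of a graph whose arcs are independent and have the same probability in both directions. \cite{GJ19} give a fully polynomial approximation scheme for this probability.

(b) It suffices to find a limit in which $r<q$, $r\to0$, $C$ stays bounded and $\rho\to\rho^*>1$. Given such a limit, fix $d$ with $d\epsilon\log\rho^*>7$. Sufficiently near the limit we have $12drC^{3d}<1$ and $d\epsilon\log\rho>7$. Choose $J$, $\ell$ and $K$ as in Lemma 2. The possible values of $\log L(\beta)$ in the two cases of (\ref{gap}) are then separated by more than $3n$, so an approximation within a factor $e^n$ distinguishes the cases.

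If $F$ reaches zero, fix any $\beta$, take $j_h=j_s=0$ and let $j_w\to\infty$. Since the support of $Y$ extends to 1, we have $r\to0$ and $a\to q$. The remaining requirements follow from $C\leq1/a$ and (\ref{rho}).

In general take $j_h=j_s=\lceil1/\beta\rceil$ and $j_w=2j_s$, and let $\beta\to0$. Put $\mu_i(\theta)=E[T^ie^{-\theta T}]/E[e^{-\theta T}]$. By dominated convergence,
\[
q/\beta\to\mu_1(1),\qquad r/\beta\to\mu_1(2),\qquad E_h[(1-Y)^2]/\beta^2\to\mu_2(1).
\]
As $T$ is not constant, $\mu_1(2)<\mu_1(1)$ and $\mu_2(1)>\mu_1(1)^2$. Hence $a/\beta$, $(1-\nu_0)/\beta$, $E_h[w(Y)]/\beta$ and $\mbox{Var}_h(Y)/\beta^2$ all have finite positive limits. By (\ref{rho}) so does $(\nu_0-\nu_1)/\beta$, and $\rho$ has a limit greater than one. Lastly,
\[
C=1+\frac{(1-a)E_h[(1-Y)^2]}{aE_h[1-Y]}
\]
stays bounded.\\

{\bf Proof of Theorem 2}
{\em Separating the models.} Define $\beta_k$ by $E[e^{-\beta_kT}]=1/2$ under $F_k$. The two distributions of $Y$ differ, since $F_2$ is not a rescaling of $F_1$. They lie on $[0,1]$ and have equal means, so their moments first differ at some order $j+2\geq2$. Take $j_h=j$, $j_s=0$ and $J=2$, and let $j_w\to\infty$. In both models $r\to0$ and $a\to1/2$.

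In this limit the models share $\nu_0$ and $E_h[w(Y)]$, but not $\mbox{Var}_h(Y)$. Their values of $\nu_1<\nu_0$ therefore differ, and so do their values of $\rho$. Label the models so that the first is larger. Choose $d$, then $j_w$, $\ell$ and $K$, so that Lemma 2 applies to both models and $\Delta=d\log(\rho_1/\rho_2)>20/\epsilon$. For a constant $\kappa$,
\[
|\log\{L_1(\beta_1)/L_2(\beta_2)\}-\kappa n-\Delta\,\mc(\Gamma)|\leq4n.
\]

{\em Centring.} Consider a star with an initially infective centre and $j+2$ leaves. The probability $E[Y^{j+2}]$ that no leaf is infected differs between the models. Hence some outcome of the star is more likely under $M_1$, and another is more likely under $M_2$. Adding $O(n)$ disjoint stars with one of these outcomes shifts the log likelihood ratio by $-\kappa n-\Delta(\tau+\epsilon n/2)$, with error at most $n$. Write $L_k$ for the likelihood of the enlarged data. Then $\log\{L_1(\beta_1)/L_2(\beta_2)\}$ is at most $-5n$ or at least $5n$ in the two cases of (\ref{gap}).

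{\em Integrating over $\beta$.} Summing over configurations of open arcs expresses $L_k(\beta)$ as a sum of products of $O(n)$ factors $E[Y^i(1-Y)^{i'}]$, with $i+i'$ bounded. These factors are positive and continuous in $\beta$. Hence $L_k(\beta_k)\geq e^{-c_1n}$ for a constant $c_1$, and there is a fixed open interval $U_k$ containing $\beta_k$ on which $|\log L_k(\beta)-\log L_k(\beta_k)|\leq n$.

Add $2Pn$ disjoint edges, each with one initially infective end, and record transmission on exactly half of them. This multiplies the likelihood by $\{\psi_k(\beta)/4\}^{Pn}$, where
\[
\psi_k(\beta)=4E[e^{-\beta T}](1-E[e^{-\beta T}])\leq1.
\]
We have $\psi_k(\beta_k)=1$, and $\psi_k$ is bounded away from 1 outside $U_k$. Choose $P$ so that $\psi_k^P\leq e^{-c_1}$ outside $U_k$ for both $k$. Let $U_k'\subset U_k$ be an open interval on which $\psi_k^P\geq e^{-1}$. Then
\[
\pi_k(U_k')e^{-2n}\leq4^{Pn}m_k(x)/L_k(\beta_k)\leq e^n,
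\]
and $\pi_k(U_k')>0$. For large $n$ it follows that $\log B_{12}\leq-n$ or $\log B_{12}\geq n$ in the two cases of (\ref{gap}). Since $N=O(n)$, the result follows.\\

{\bf Proof of Theorem 3}
Write $f$ for the gamma density. As the shape is at least one, $f\leq\gamma$.

{\em Encoding a graph.} For each vertex $v$ of $\Gamma$ take an individual removed at time 3. Give it $D$ neighbours of degree one who are never infected, and one more who is initially infective and removed at time 3. Represent each edge of $\Gamma$ by an individual adjacent to its two ends and removed at time 1. The likelihood $L(\beta,\gamma)$ is the integral, over the unknown infection times $i_u\in(0,r_u)$, of
\[
\prod_{u\notin S}\beta I_u(i_u-)\,
\exp\Big\{-\beta\sum_u\sum_{u'\sim u}(r_u\wedge i_{u'}-i_u\wedge i_{u'})\Big\}\prod_uf(r_u-i_u).
\]
Here $u$ runs over the $7n/2$ cases, $r_u$ is its removal time, $I_u(t)$ counts its infective neighbours, and $i_{u'}=\infty$ if $u'$ is never infected. Without the last product the integral is a probability, for the epidemic with prescribed removal times. Thus $L\leq\gamma^{7n/2}$.

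The uninfected individuals contribute the factor $\exp\{-\beta D\sum_v(3-i_v)\}$. The rest of the integrand does not depend on $D$, is at most $e^{O(n)}$, and vanishes unless $\{v:i_v<1\}$ meets every edge. This gives $\log L\leq-2\beta D\,\vc(\Gamma)+O(n)$.

Conversely, fix a small $\eta>0$. Restrict $i_v$ to $(1-3\eta,1-2\eta)$ on a smallest vertex cover and to $(3-2\eta,3-\eta)$ elsewhere, and restrict the infection times of the edge individuals to $(1-2\eta,1-\eta)$. This gives $\log L\geq-\beta D\{2\vc(\Gamma)+3\eta n\}-O_\eta(n)$. Hence for any $\delta>0$ and any compact parameter set, all large $D$ satisfy
\begin{equation}\label{cover}
|\log L(\beta,\gamma)+2\beta D\,\vc(\Gamma)|\leq\delta Dn
\end{equation}
throughout that set.

{\em Fixing the parameters.} Add $P'n$ isolated initial infectives, removed at time 1. Each contributes $f(1)\propto\gamma^{g_k}e^{-\gamma}$, whose unique maximum is at $\gamma=g_k$. Let $f_k$ be the density at this value. Add also $2Pn$ disjoint edges, each with an initial infective removed at time 1. On half of them the partner escapes, and on the rest it is removed at time 2. These contribute $h_k(\beta,\gamma)^{Pn}$, where
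\[
h_k(\beta,\gamma)=f(1)^2\beta e^{-\beta}\int_0^1e^{-\beta s}f(2-s)\,ds\leq\gamma^3.
\]
The function $h_k(\cdot,g_k)$ tends to zero at $0$ and $\infty$. Let $\beta_k$ be its smallest maximiser, and let $\bar\beta$ exceed all its maximisers for both $k$. Differentiation shows that $1/\beta_k-1$ is the mean of the density on $(0,1)$ proportional to $e^{-\beta_ks}f_k(2-s)$. But
\[
f_2(2-s)/f_1(2-s)\propto\{(2-s)e^{s-2}\}^{g_2-g_1}
\]
is strictly increasing on $(0,1)$, so the two means differ at any common $\beta$. Therefore $\beta_1\neq\beta_2$.

Fix $0<\delta<\min\{\beta_1,\beta_2,\epsilon|\beta_1-\beta_2|/10\}$. Take $D\geq2/\delta$ such that (\ref{cover}) holds on $[\beta_k-\delta,\bar\beta]\times[g_k/2,2g_k]$ for both models. Put $\kappa_k=P\log h_k(\beta_k,g_k)+P'\log f_k(1)$, and let $\Lambda_k$ be the full log likelihood minus $\kappa_kn$. Given $P$, there is a neighbourhood $U_k\subset[g_k/2,2g_k]$ of $g_k$ on which $h_k(\beta,\gamma)^P\leq e\,h_k(\beta,g_k)^P$ for all $\beta$. We bound $\Lambda_k$ in three regions.
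\begin{itemize}
\item If $\gamma\in U_k$ and $\beta\in[\beta_k-\delta,\bar\beta]$, then (\ref{cover}) gives $\Lambda_k\leq-2\beta_kD\,\vc(\Gamma)+3\delta Dn+n$.
\item If $\gamma\in U_k$ and $\beta$ is outside this interval, then $h_k(\beta,g_k)$ is bounded away from its maximum and $L\leq(2g_k)^{7n/2}$. A large $P$ ensures that $\Lambda_k\leq-2\beta_kDn$.
\item If $\gamma\notin U_k$, use $Lh_k^{Pn}\leq\gamma^{(7/2+3P)n}$. Since $f(1)$ is bounded away from its maximum and decays exponentially in $\gamma$, a large $P'$ again ensures that $\Lambda_k\leq-2\beta_kDn$.
\end{itemize}
On a small fixed neighbourhood of $(\beta_k,g_k)$, which has positive prior probability, $\Lambda_k\geq-2\beta_kD\,\vc(\Gamma)-3\delta Dn-n$. For large $n$ we conclude that
\[
|\log B_{12}-(\kappa_1-\kappa_2)n-2(\beta_2-\beta_1)D\,\vc(\Gamma)|\leq8\delta Dn.
\]
The two cases of (\ref{gap}) for $\vc$ thus give values of $\log B_{12}$ separated by at least $4\delta Dn\geq8n$, which proves the result.\\

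{\bf Proof of Theorem 4}
Limits are as $\lambda\to\infty$. Let $A$ be as in Assumption LPN, and set $\theta=0$ under $M_1$ and $\theta=1$ under $M_2$. We freely alter the experiment by $o(1)$ in total variation. Here $c$ denotes positive constants which may change.

{\em A sparse encoding.} In this paragraph and the next, arithmetic is modulo 2. Take binary {\em variables} $u_{ij}$ ($0\leq i\leq\lambda^2$, $1\leq j\leq\lambda$) and $v_{ij}$ ($1\leq i\leq\lambda^2$, $0\leq j<\lambda$). Put $v_{i\lambda}=0$, $s_j=u_{0j}$ and $e_i=v_{i0}$. For $i,j\geq1$ the {\em checks} are
\[
u_{i-1,j}+u_{ij},\qquad v_{i,j-1}+A_{ij}u_{ij}+v_{ij},\qquad\mbox{and finally}\quad s_1+\theta.
\]
Each check involves at most three variables, and each variable can occur in at most three checks.

The first family determines every $u_{ij}+s_j$. Row $i$ of the second family sums to $(As+e)_i+\sum_jA_{ij}(u_{ij}+s_j)$. Thus the checks determine $As+e$. Conversely, suppose that $A$, $\theta$ and the variables are independent, and all are uniform except the $e_i$. Given $(A,s,e)$, the first family is uniform, the second is uniform subject to its row sums, and the final check is an independent uniform bit. In this case the checks can be sampled in polynomial time from $(A,As+e)$ alone.

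{\em The population.} Put $t=8\lceil\log^2\lambda\rceil$ and $\ell=t^{27}$. A {\em trial} of width $D$ consists of $D$ disjoint paths of $\ell$ individuals and one further individual, the {\em trigger}. The first member of each path is initially infective. Each member contacts the next at rate 1, and the last contacts the trigger at rate 1. One path is {\em marked}. The {\em load} of the trial is the sum of the infectious periods of those members of the marked path who are ever infected.

Each variable has a {\em bank} of $t2^\ell/D$ trials of width $D$, where $D=t/8$ for the $e_i$ and $D=2$ otherwise. Each check has its own {\em mask} of $t^82^{\ell-1}$ trials of width 2. Let $n$ be the total number of path members.

A {\em gauge} is a group of $n^7$ individuals who contact nobody. A trial {\em feeds} a gauge with weight $z$ if each member of its marked path contacts each member of the gauge at rate $z/n^2$. Each trial feeds a private gauge with weight 1. Its trigger contacts every member of that gauge, and of the trial's paths, at rate $n^{10}$. Each check also has a gauge, fed with weight 1 by the banks of its variables and with weight 2 by its mask. Under $M_2$, each member of the gauge of the final check is infected from outside with probability $1-\exp\{-\ell/(2n^2)\}$. There are no other contacts, and $N=\exp\{(\log\lambda)^{O(1)}\}$.

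Given the loads, the members of a check's gauge are infected independently with probability $1-e^{-\Pi/n^2}$. Here the {\em pressure} $\Pi$ is the weighted sum of the loads feeding it, plus $\theta\ell/2$ for the final check.

{\em Hidden bits.} There are $O(n^8)$ arcs out of triggers, each closed with probability less than $n^{-10}$, so we may take them all to be open. A trial {\em succeeds} if its trigger is infected, that is, if one of its paths is open throughout. The whole trial and its private gauge are then infected, whichever path was responsible.

Condition on which trials succeed. There are $O(\lambda^3)$ banks and masks. By the Chernoff bound we may assume that each bank has between $t/2$ and $2t$ successes, and each mask between $t^8/2$ and $2t^8$. Give each success a {\em bit} $b$, equal to 1 if its marked path is open throughout. The bits are independent with $P(b=1)=1/D+O(2^{-\ell})$, which we may replace by $1/D$. Define the value of a variable to be the parity of the sum of the bits in its bank.

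Given $b=1$, the periods on the marked path are independent with density $2e^{-y}(1-e^{-y})$, which has mean $3/2$ and variance $5/4$. Given $b=0$, they are independent $Exp(1)$ variables, up to an error $2^{-\ell}$ in total variation. Write the load of a success as $\ell+b\ell/2+\xi$. The pressure on a check's gauge is
\begin{equation}\label{pressure}
\Pi=\sum_{\mbox{\scriptsize failures}}z\cdot\mbox{load}+\sum_{\mbox{\scriptsize successes}}z(\ell+\xi)+\frac{\ell}{2}V,\qquad V=\sum_ib_i+2U.
\end{equation}
Here the $b_i$ are the bits in the banks of the check's variables, together with $\theta$ for the final check, and $U$ is the sum of the bits in its mask. The parity of $V$ is the value of the check.

{\em Part (a).} With probability tending to one, all loads and pressures are at most $n^2$, and by Bernstein's inequality every $|\xi|\leq\ell^{2/3}$. By Hoeffding's inequality, the infected fraction of a gauge is within $n^{-3}/10$ of its conditional mean except with probability $2e^{-n/50}$. So the data give every $\Pi$, and the load of every failed trial, to within $1/n$. They also show which trials succeeded.

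Since $\sum z|\xi|=O(t^8\ell^{2/3})=o(\ell)$, equation (\ref{pressure}) determines each integer $V$. We obtain the checks, and hence $As+e$. The $e_i$ are independent of each other and of $A$, with
\[
1-2P(e_i=1)\geq(1-2/D)^{16D}\geq c.
\]
Thus with probability tending to one, $As$ differs from $As+e$ in at most a fraction $1/2-c/4$ of the $\lambda^2$ coordinates. For each $s'\neq s$ the corresponding count is binomial with parameter $1/2$. A union bound over the $2^\lambda$ candidates shows that the closest fit is $s$ with probability tending to one. The final check then gives $\theta$.

We have found a test whose error probabilities tend to zero. For any fixed $K>0$,
\[
P(B_{12}\leq K|M_1)\leq P(\mbox{test selects }M_2|M_1)+K\,P(\mbox{test selects }M_1|M_2)\to0.
\]
The same holds with the models interchanged, which proves (a).

{\em Part (b).} We shall reveal additional information $\omega$, independent of $A$, given which the final outcome depends only on $A$ and the checks.

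By the central limit theorem in total variation for variables with a density \citep{P52}, $\xi/\sqrt\ell$ converges to $N(0,1)$ given $b=0$ and to $N(0,5/4)$ given $b=1$. The second normal density is at least $\sqrt{4/5}$ times the first. For large $\ell$ the two distributions of $\xi$ therefore have a common component of mass $1/2$. So we may declare each success {\em clean} with probability $1/2$, independently of its bit, in such a way that a clean success has $\xi$ independent of $b$. Reveal which successes are clean, every $\xi$, the bits which are not clean, and everything about the failed trials and their private gauges.

Consider one check. For each $b_i$ in (\ref{pressure}) draw an independent $R_i$ uniformly from $\{1,\ldots,t\}$, and put $R=\sum_iR_i\leq6t^2$. We may assume that the mask has at least $t^7$ clean bits, from which we form $t^3$ groups of size $t^4$. The sum of a group takes each integer value in $[t^4/2,t^4/2+3t^2]$ with probability at least $c/t^2$. Its distribution is therefore a mixture in which the distribution of $t^4/2+\lceil R/2\rceil$ has weight $c/t^2$. Except with probability $e^{-ct}$, some group uses this component. We may thus write
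\[
U=\lceil R/2\rceil+U',
\]
where, given what has been revealed, $U'$ is independent of the $R_i$, of $\theta$ and of all bits in the banks. Then $V-2U'=\sum_ib_i+2\lceil R/2\rceil$ equals whichever of
\[
\sum_i(b_i+R_i)\qquad\mbox{and}\qquad1+\sum_i(b_i+R_i)
\]
has the parity of the check.

Do this independently for every check, and reveal $U'$ and each $b_i+R_i$. For a check involving $A_{ij}$, draw the $R_i$ as if $A_{ij}=1$, and draw a version of $U'$ for each value of $A_{ij}$. Reveal also an $Exp(1)$ threshold for each member of a check's gauge, who is infected when $\Pi/n^2$ exceeds it. This completes $\omega$. Given $\omega$, the outcome outside the checks' gauges is fixed. By (\ref{pressure}), the outcome in each check's gauge is a function of the value of that check and at most one entry of $A$.

Each value of $b_i+R_i$ in $\{2,\ldots,t\}$ is equally likely under $b_i=0$ and $b_i=1$. Call a bit in a bank {\em hidden} if it is clean and all its revealed sums, of which there are at most three, lie in this range. This happens independently for different bits, with probability at least $(1-1/t)^3/2$. Given $\omega$, the hidden bits are independent and have their original distributions. With probability tending to one, every bank has at least $t/8$ hidden bits and the sum revealed for $\theta$ is also uninformative.

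For such $\omega$, the variables, $\theta$ and $A$ are conditionally independent, and all are uniform except the $e_i$. Moreover
\[
|1-2P(e_i=1|\omega)|\leq(1-2/D)^D\leq e^{-2}<1/2.
\]
So $e_i$ is distributed as the sum modulo 2 of a $Bern(1/4)$ variable and an independent Bernoulli variable whose parameter is determined by $\omega$.

Suppose that a polynomial-time procedure finds $\theta$ with probability at least $1/2+c$ for infinitely many $\lambda$. Then for each large such $\lambda$ it does so with probability at least $1/2+c/2$ given some $\omega$ as above. Fix this $\omega$. Given an instance $(A,As+e)$ of Assumption LPN, add the extra noise and sample the checks as described at the start. Look up the outcome of each check's gauge in a stored table with at most four entries. Run the procedure on the resulting rates and data, and add its guess for $\theta$ to the final check. The result equals $s_1$ with probability at least $1/2+c/2$. Fixing the auxiliary randomness at its best value gives a circuit of size $N^{O(1)}=\exp\{(\log\lambda)^{O(1)}\}$, contrary to Assumption LPN.

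\end{document}
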